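\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Proof of a Structural-Disorder-Induced Topological Transition\\
of Interacting Bosons in a Rydberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of short chains and an experiment with fourteen atoms indicate that
random atom positions can drive hard-core bosons from a trivial phase into a
symmetry-protected topological phase. We prove, in two explicit settings, that
such a transition occurs in the thermodynamic limit. For the interacting Rydberg
chain with first- and third-neighbor hopping at half-filling, independent uniform
displacements of the unit cells change the many-body $\mathbb Z_2$ invariant from
$0$ to $1/2$. The induced phase is gapless: for $N$ cells its gap lies between
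$cN^{-\zeta}$ and $C/\ln N$, with $\zeta<1$. With every dipolar coupling retained,
we prove the same change of the invariant for displacements correlated over four
cells, and we prove that independent displacements close the gap. The main tool
is a path-sum bound on the many-body gap that remains valid inside rare regions of
the opposite phase.
\end{abstract}
\maketitle

Disorder can create a topological phase as well as destroy one~\cite{TAI}. For
free particles on a chain with chiral symmetry, Lyapunov exponents decide when this
happens, even after the gap has closed~\cite{MS,GS}. For interacting chains,
renormalization arguments predict that topological order survives in a gapless
Griffiths regime~\cite{Hyman}. The rigorous results closest to this question
assume a gap~\cite{Tasaki}, work at weak coupling~\cite{CKP}, or start from a
postulated nearly gapped ensemble~\cite{YiWang}. They do not determine the phase of
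a given disordered Hamiltonian near a transition.

Rydberg arrays realize an interacting symmetry-protected topological (SPT)
phase~\cite{Leseleuc} with programmable positions. Li, Wang, Yang and
Xu~\cite{LWYX} found numerical evidence for a gapless SPT phase of hard-core bosons
in an amorphous Rydberg chain. They also saw signs that structural disorder induces
this phase, but left that question open because of the accessible sizes. Yue
\emph{et al.}~\cite{Yue} have since observed a disorder-induced phase, protected by
an average symmetry, in an array of fourteen atoms (see Ref.~\cite{Review} for a
review). Short chains cannot settle the thermodynamic limit. A long chain with
independent displacements contains long, almost regular stretches, which are
trivial and carry low-energy spins at their ends.

Here we control these stretches and prove that the transition exists. To our
knowledge, this is the first proof of a disorder-induced SPT transition in a chain
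that does not map to free fermions. We state the results and the mechanism first.
Complete proofs are in the Supplementary Material, and no simulation is used.

\emph{Model Hamiltonian.}---
We use the geometry of Ref.~\cite{LWYX} on a ring of $N$ cells. Cell $i$ has an atom
$A_i$ at $i+\delta z_i$ and an atom $B_i$ shifted from it by $(R_x,R_y,R_z)$. They
carry the labels $2i-1$ and $2i$. Both sub-chains lie at the magic angle, so only
$A$--$B$ hopping occurs. We take $R_x=0$. The hopping at longitudinal separation
$u$ is then $R_y^2/(R_y^2+u^2)^{5/2}$. Let $X,Y,Z$ be the Pauli matrices. After a
$\pi$ rotation of the $A$ spins about $z$, and in units of $16R_y^2$,
\begin{equation}
H=-\sum_{a\in A,\,b\in B}J_{ab}\,(X_aX_b+Y_aY_b),
\label{H}
\end{equation}
where $J_{ab}=(4R_y^2+r_{ab}^2)^{-5/2}$ and $r_{ab}$ is twice the longitudinal
distance on the ring. We write $H^{(3)}$ for the Hamiltonian that keeps only pairs
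whose labels differ by $1$ or $3$. Its Jordan--Wigner image already contains
interactions~\cite{LWYX}.

Both Hamiltonians have a unique ground state $\Psi$, which is half filled. We denote
the gap above it by $\Delta$. The $\mathbb Z_2$ invariant of Ref.~\cite{LWYX} is
built from the twist operator~\cite{NT,Tasaki},
\begin{equation}
P_{\rm M}=\frac1{2\pi}\,{\rm Im}\ln\av{\mathcal P},\qquad
\mathcal P=\prod_a e^{-i\pi z_aZ_a/N},
\end{equation}
with $z_a$ the position of atom $a$. The expectation $\av{\mathcal P}$ is real, so
$P_{\rm M}=0$ when it is positive and $P_{\rm M}=1/2$ when it is negative.

In both theorems below, $R_y\ne0$ is fixed and sufficiently small, and $N$ is large.
The constants $c,C>0$ do not depend on $N$ or on the sample.

\emph{Independent Displacements.}---
We first draw the $\delta z_i$ independently and uniformly from $[-W/2,W/2]$, as in
Refs.~\cite{LWYX,Yue}.

\textbf{Theorem 1.} \emph{Consider $H^{(3)}$ with $R_z=0.4985$.}

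\emph{(a) For $W=0$, $\Delta\ge c$ and $\av{\mathcal P}\ge1-C/N$.}

\emph{(b) For $W=0.35$ there is $\zeta<1$ such that, with probability tending to one
as $N\to\infty$,}
\begin{equation}
\av{\mathcal P}\le-1+CN^{\zeta-1},\quad
cN^{-\zeta}\le\Delta\le\frac{C}{\ln N}.
\end{equation}

Disorder thus turns a gapped chain with $P_{\rm M}=0$ into a gapless chain with
$P_{\rm M}=1/2$. The fraction of trivial samples tends to zero.

The mechanism is convexity. Displacements preserve the intracell bond and the mean
length of the intercell bond, but they raise the geometric mean of the intercell
hopping.

To turn this into a proof, we pair the atoms into \emph{dimers}, either the cells
$(A_u,B_u)$ or the intercell pairs $(B_{u-1},A_u)$. Let $h_u$ be the coupling inside
dimer $u$, and let $K_{uv}$ be the sum of the couplings between dimers $u$ and $v$.
Consider the Ising chain
\begin{equation}
H_{\rm I}=-\sum_{u<v}K_{uv}\tau^z_u\tau^z_v-\sum_uh_u\tau^x_u ,
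\label{HI}
\end{equation}
and let $\gamma$ be its lowest excitation energy odd under $\prod_u\tau^x_u$. We show
that $\Delta\ge\gamma$, also while the couplings between dimers are switched off.
If $\gamma\gg1/N$, Tasaki's argument~\cite{Tasaki} then shows that $P_{\rm M}$ has
the value it takes for isolated dimers.

The main step is to bound $\gamma$. We show that the matrix elements of
Jordan--Wigner strings are nonnegative and obey closed linear inequalities in spite
of the interactions. For an open chain these give
\begin{equation}
\gamma\ge 2/T ,
\label{main}
\end{equation}
where $T$ is the largest row or column sum of an explicit matrix of directed path
weights. For nearest-neighbor coupling this matrix is, up to signs, the inverse
hopping matrix, so Eq.~(\ref{main}) extends gap bounds of the kind known for free
fermions~\cite{Juhasz}. A moment estimate gives $T\le N^\zeta$.

\emph{Full Dipolar Hopping.}---
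We now keep every term of Eq.~(\ref{H}). Let $N$ be divisible by four and divide the
cells into groups of four. Displace the cells of group $j$ by
\begin{equation}
\tfrac12W\xi_j\,(1,-1,1,-1),
\label{four}
\end{equation}
where the $\xi_j=\pm1$ are independent fair signs. These displacements have zero
mean and are independent at distances of four or more cells.

\textbf{Theorem 2.} \emph{Consider $H$ with $R_z=0.494$.}

\emph{(a) For $W=0$, $\Delta\ge c$ and $\av{\mathcal P}\ge1-C/N$.}

\emph{(b) For the displacements (\ref{four}) with $W=0.35$, every sample has
$\Delta\ge c$ and $\av{\mathcal P}\le-1+C/N$. It also has string order:
$\av{\prod Y_a}\ge c$ for the product over any interval of intercell dimers.}

\emph{(c) For independent uniform displacements with any fixed $W\ge0.35$,
$\Delta\le C/\ln N$ with probability tending to one.}

The gap closes in part (c) because rare stretches carry string order of both
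types, which cannot coexist in a gapped state.

In summary, we have proved that structural disorder induces an SPT phase of
interacting bosons in the thermodynamic limit, and that this phase can be gapless.
We have not determined the invariant when the full dipolar tail and independent
displacements are present together. Our proofs need $R_x=0$, where the hopping is
unfrustrated, so they do not reach the parameters at which Ref.~\cite{LWYX} saw the
transition. The fully amorphous limit and the critical disorder strength also remain
open.

\begin{widetext}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

This Supplementary Material is organized as follows. Section S-1 gives correlation
inequalities, and Section S-2 identifies the lowest excitation. Section S-3 reduces
the invariant to the Ising gap. Section S-4 proves the path-sum bound, and Section
S-5 applies it to $H^{(3)}$. Section S-6 treats the full Hamiltonian. Section S-7
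proves string order and gaplessness.

We write $r_0=2R_z$, $r_1=2-r_0$ and $x_i=2\delta z_i$. Numerical constants are
evaluated with $J=r^{-5}$. They involve only distances $r\ge0.3$, where
$J=[1+O(R_y^2)]\,r^{-5}$ uniformly. The criteria we verify are strict inequalities.
They therefore persist for small $R_y$, and under any sufficiently small relative
change of all couplings.

\section{S-1. Correlation inequalities}

Suppose that $-H$ is a nonnegative combination of products of $X$'s and products of
$Y$'s. Let $\mathcal X,\mathcal X'$ be products of $X$'s, and $\mathcal Y$ a product
of $Y$'s, at arbitrary imaginary times. Time-ordered Gibbs expectations satisfy
\begin{equation}
\av{\mathcal X\mathcal X'}\ge\av{\mathcal X}\av{\mathcal X'},\qquad
\av{\mathcal X\mathcal Y}\le\av{\mathcal X}\av{\mathcal Y},
\label{gin}
\end{equation}
and likewise with $X$ and $Y$ exchanged. These are the inequalities of Ginibre and
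Gallavotti~\cite{Ginibre,BLU}. We recall the proof because we need its basis.

Take two replicas and set $O_\pm=O\otimes1\pm1\otimes O$. Represent $X$ and $Y$ by real
symmetric matrices. Identify $\mathbb C^2\otimes\mathbb C^2$ with the $2\times2$
matrices, on which the replicas act by left and right multiplication. Label the basis
$1,X,XY,Y$ by the letters $0,1,2,3$, placed around a square. Then
\begin{equation}
X_+:0\leftrightarrow1,\qquad -Y_-:1\leftrightarrow2,\qquad
X_-:2\leftrightarrow3,\qquad Y_+:3\leftrightarrow0 .
\label{square}
\end{equation}
The indicated matrix elements equal $2$, and all others vanish. Since
$(OO')_\pm=(O_+O'_\pm+O_-O'_\mp)/2$, each of $-H_+$, $\mathcal X_-$ and
$-\mathcal Y_-$ is a polynomial in these four matrices with nonnegative coefficients.
Equation~(\ref{gin}) follows from $\av{O_-O'_-}=2(\av{OO'}-\av O\av{O'})$.

Now let $H$ also be invariant under rotations about $z$, and let $1,\dots,4$ be
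space-time points. As for classical rotators~\cite{Bricmont}, an infinitesimal
rotation of $\av{Y_1X_2X_3X_4}$ gives
$\av{X_1X_2X_3X_4}=\av{Y_1Y_2X_3X_4}+\av{Y_1X_2Y_3X_4}+\av{Y_1X_2X_3Y_4}$.
With Eq.~(\ref{gin}) and $\av{Y_iY_j}=\av{X_iX_j}$, this yields
\begin{equation}
\av{X_1X_2X_3X_4}-\av{X_1X_2}\av{X_3X_4}\le
\av{X_1X_3}\av{X_2X_4}+\av{X_1X_4}\av{X_2X_3}.
\label{leb}
\end{equation}

\section{S-2. The ground state and the lowest excitation}

\textbf{Lemma 1.} \emph{Let $H=-\sum J_{ab}(X_aX_b+Y_aY_b)$ with $J_{ab}\ge0$, on a
connected graph with an even number $n\ge6$ of spins. The ground state $\Psi$ is unique
and half filled. The ground-state correlation $\av{X_a(t)X_a}$ decays at exactly the
rate $\Delta$.}

\emph{Proof.} Let $P_X=\prod X_a$ and $P_Y=\prod Y_a$. In the $Y$ basis, $H$ has
nonpositive off-diagonal entries and is irreducible in each $P_Y$ sector. By the
Perron--Frobenius theorem, the lowest state of each sector is unique and positive,
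and hence has $P_X=1$. The same holds with $X$ and $Y$ exchanged. So the ground state
is unique and has $P_X=P_Y=1$. It is half filled because $P_X$ reverses the conserved
charge $\sum Z_a$.

Let $\Delta_1$ be the lowest excitation energy with $P_Y=-1$. By symmetry it is also
the lowest with $P_X=-1$. The vector $X_a\Psi$ is positive in the sector $P_Y=-1$, so
$\av{X_a(t)X_a}$ decays at exactly the rate $\Delta_1$. It remains to exclude a lower
excited state $\Phi$ with $P_X=P_Y=1$. We adapt the argument that excludes even bound
states in $\phi^4$ theory~\cite{Spencer}. By continuity of eigenvalues, we may assume
$J_{ab}>0$ for all pairs.

Let $n_i$ count the letter $i$. Replica exchange, $P_X\otimes P_X$ and
$P_Y\otimes P_Y$ act as $(-1)^{n_2}$, $(-1)^{n_2+n_3}$ and $(-1)^{n_1+n_2}$. Thus
$\Phi\otimes\Psi-\Psi\otimes\Phi$ lies in the subspace where all four $n_i$ are odd.

The matrix $H_+$ is irreducible on this subspace. By Eq.~(\ref{square}), it can swap
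two letters that are adjacent on the square. It can also replace two equal letters by
two copies of an adjacent one. Opposite letters $i,k$ can be swapped with the help of
a letter $j$ adjacent to both, by $ikj\to jki\to kji\to kij$. If no such $j$ is
present, two of the other sites carry equal letters and can temporarily be changed to
$jj$. Hence all configurations with the same parities of the $n_i$ are connected.

The lowest eigenvector of $H_+$ on this subspace is therefore strictly positive. The
vector $v=(X_aX_b)_-\Psi\otimes\Psi$ lies in the subspace. It is nonnegative because
$\Psi\otimes\Psi$ is the unique ground state of $H_+$. It is nonzero because $\Psi$ is
positive on all $X$ configurations with $P_X=1$. With $E_0$ the ground-state energy,
Eq.~(\ref{leb}) at zero temperature gives
$\bra v e^{-t(H_+-2E_0)}\ket v\le4e^{-2\Delta_1t}$. So $H_+\ge2E_0+2\Delta_1$ on the
subspace, and $\Phi$ has excitation energy at least $2\Delta_1$. \hfill$\square$

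\section{S-3. Reduction of the $\mathbb Z_2$ invariant to an Ising gap}

For the Ising chain (\ref{HI}), define
\begin{equation}
G_{uv}(t)=\av{\tau^z_u(t)\tau^z_v}\le e^{-\gamma|t|},\qquad
\chi_{uv}(\omega)=\int_{-\infty}^\infty e^{\omega t}G_{uv}(t)\,dt,\qquad \chi=\chi(0).
\end{equation}
On a connected graph, Perron--Frobenius gives $e^{\gamma t}G_{uv}(t)\to m_um_v$ with
all $m_u>0$. By the Trotter formula the chain is a limit of classical Ising
ferromagnets, and so it inherits their correlation inequalities.

\textbf{Lemma 2.} \emph{For either pairing, $\Delta\ge\gamma$ and
$\av{\mathcal P}^2\ge1-C/(N\gamma)$. If $\gamma>C/N$, then $\av{\mathcal P}$ is positive
for the cell pairing and negative for the intercell pairing.}

\emph{Proof.} Let $H_s$ be the Hamiltonian with all couplings between dimers
multiplied by $s\in[0,1]$. Starting from $H_s$, make three changes. Remove the $YY$
terms between dimers, raise the $XX$ terms to their values at $s=1$, and add
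$-\lambda X_aX_b$ on every dimer $(a,b)$. By Eq.~(\ref{gin}), each change increases $X$
correlations and decreases $Y$ correlations.

Now $X_aX_b$ is conserved on each dimer, and for large $\lambda$ it equals $1$ in the
ground state. In that sector the Hamiltonian is $H_{\rm I}$ up to a constant, with
$\tau^z=X_a$ and $\tau^x=Y_aY_b$. For an atom $a$ in dimer $u$ and any set $D$ of dimers,
\begin{equation}
\av{X_a(t)X_a}_s\le G_{uu}(t),\qquad
\Big\langle\prod_{u\in D}\prod_{a\in u}Y_a\Big\rangle_s\ge
\Big\langle\prod_{u\in D}\tau^x_u\Big\rangle_{\rm I}.
\label{comp}
\end{equation}
By Lemma 1, $H_s$ has gap at least $\gamma$ for all $s\in(0,1]$.

The rest follows Ref.~\cite{Tasaki}. Let $U[\theta]=\exp(-\frac i2\sum\theta_aZ_a)$.
Since $P_XUP_X=U^\dagger$, the expectation $\av U$ is real, and $U\Psi$ and
$U^\dagger\Psi$ have equal energies. Averaging these two energies gives
\begin{equation}
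\Delta\,(1-\av{U[\theta]}^2)\le2\sum J_{ab}\,[1-\cos(\theta_a-\theta_b)].
\label{lsm}
\end{equation}
For $U=\mathcal P$ the right side is at most $C/N$. If $\gamma>C/N$, the continuous
function $\av{\mathcal P}_s$ has no zero for $s>0$. At $s=0$ it equals
$\prod\cos[\pi(z_a-z_b)/N]$, with one factor per dimer. For cells all factors are
positive. For the intercell pairing exactly one is negative, that of $(B_N,A_1)$.
\hfill$\square$

\section{S-4. A path-sum bound on the gap}

Consider an open Ising chain on the sites $1,\dots,n$, with $0<K_{u,u+1}\le K_1$,
$0\le K_{u,u+2}\le K_2$ and no other couplings. Put
\begin{equation}
\kappa=K_1+2K_2,\qquad b=2(K_1+K_2),\qquad F_v=\sqrt{1+b^2/h_v^2}.
\end{equation}
For $j\le k$, let $M_{kj}$ be the total weight of increasing paths from $j$ to $k$ with
steps of length one or two. A path receives a factor $1/h_u$ for each visited site
$u$, endpoints included, a factor $\kappa$ for each step of length one, and a factor
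$K_2F_v$ for each skipped site $v$. Let $T$ be the largest row or column sum of $M$.

\textbf{Lemma 3.} \emph{We have $\gamma\ge2/T$. For $y\le2$ and $u\ge n-1$, we also have
$\chi_{uy}\le F_n\sum_{k\ge n-1}\sum_{j\le2}M_{kj}$.}

\subsection{A. Inequalities for string amplitudes}

In this section $\Psi$ and $E_0$ refer to $H_{\rm I}$. Fix a site $y$ and
$0\le\omega<\gamma$. For sets $S,Q$ of sites define
\begin{equation}
\Phi=\int_0^\infty e^{-t(H_{\rm I}-E_0-\omega)}\tau^z_y\Psi\,dt,\qquad
w(S;Q)=\bra\Phi\prod_{u\in Q}\tau^z_u\prod_{u\in S}\tau^x_u\ket\Psi .
\end{equation}
We claim that $w\ge0$. We also claim that, for distinct $u,v\notin S$ and distinct
$k,l\in S$,
\begin{align}
w(S;u,k,l)&\le w(S;u),\label{H1}\\
w(S;u)&\le w(S;v)+F_v\,w(S\cup\{v\};u).\label{H2}
\end{align}

By linearity we may fix $t$. Approximate $\Psi(\sigma)$ by the partition function of a
finite Trotter slab with couplings $I_{ij}\ge0$, whose top layer is fixed to $\sigma$.
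Arrange that the top layer has only time-like bonds. The state $\Phi$ has one extra spin
inserted at a vertex $y'$ of the slab.

In $w$, the two slabs carry spins $\sigma,\sigma'$ that differ on the top layer exactly
on $S$. Give a vertex color $0$ if $\sigma_i=\sigma'_i$ and color $1$ otherwise. A bond has
weight $e^{2I_{ij}\sigma_i\sigma_j}$ if its ends have the same color, and weight $1$
otherwise. For a fixed coloring we thus have two independent ferromagnets, one per
color. Griffiths' first inequality gives $w\ge0$. Since $u$ has color $0$ and $k,l$ have
color $1$, we have
$\av{\sigma_{y'}\sigma_u\sigma_k\sigma_l}=\av{\sigma_{y'}\sigma_u}\av{\sigma_k\sigma_l}$.
This proves Eq.~(\ref{H1}).

For Eq.~(\ref{H2}), expand the exponentials in random currents
$\nu_{ij}\in\{0,1,\dots\}$~\cite{Aizenman}. Up to a common factor,
\begin{equation}
w(S;u)=\sum_{\partial\nu=\{u,y'\}}\ \prod_{ij}\frac{(2I_{ij})^{\nu_{ij}}}{\nu_{ij}!}\;
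\mathcal N_S(\nu).
\end{equation}
Here $\partial\nu$ is the set of vertices of odd degree. The factor $\mathcal N_S(\nu)$
counts the colorings that are constant on the clusters of $\nu$ and whose top layer has
color $1$ exactly on $S$. We split the sum into two parts.

\emph{First part: $v$ lies in the cluster of $u$.} Fix the coloring and use the coupling
to the random-cluster model~\cite{LW}. Call a one-colored bond open if $\nu_{ij}>0$, and
otherwise open it with probability $1-e^{-2I_{ij}}$. A closed bond then has weight
$e^{-2I_{ij}}$. An open bond has weight $\sinh2I_{ij}$ for either parity of $\nu_{ij}$.
So the weight of a set of open bonds depends on $\partial\nu$ only through the number of
its subgraphs with those odd vertices. When $u,v,y'$ are connected, this number is the
same for $\{u,y'\}$ and $\{v,y'\}$. The first part is therefore at most $w(S;v)$.

\emph{Second part: $v$ does not lie in the cluster of $u$.} Let $\mathcal C$ be the union of
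the clusters of $u$ and of the sites of $S$. It contains $y'$ but not $v$. Fix $\mathcal C$
and the current on it, and let $\Psi'$ be the partition function of the slab with
$\mathcal C$ deleted. The sum over the rest of the slab is proportional to
$\sum_\sigma\Psi'(\sigma)^2$. Prescribing color $1$ at $v$ replaces this factor by
$\sum_\sigma\Psi'(\sigma)\Psi'(\sigma^v)$, where $\sigma^v$ is $\sigma$ with $v$ flipped. The
result is a contribution to $w(S\cup\{v\};u)$, and different choices of $\mathcal C$ and its
current give disjoint contributions.

It remains to bound the ratio of the new factor to the old one. Let $v'$ be the vertex
below $v$. If $v'\in\mathcal C$, the ratio is $1$. Otherwise it equals
$\cosh2I_{vv'}-\av{\sigma_v\sigma_{v'}}\sinh2I_{vv'}$, evaluated in the depleted slab glued
to its mirror image. By Griffiths' second inequality, the ratio decreases if we restore
$\mathcal C$ and freeze all other world lines to $+1$. In the limit of a thick slab and a
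small time step, it then becomes $\av{\tau^x}$ for one spin in a longitudinal field at
most $b$. This is at least $1/F_v$, which proves Eq.~(\ref{H2}).

\subsection{B. Proof of Lemma 3}

Let $S_k=\{k,\dots,n\}$. The two Jordan--Wigner amplitudes at site $k$ are
$a_k=w(S_{k+1};k)$ and $c_k=w(S_k;k)$. Put $\Gamma_k=\tau^z_k\prod_{u\in S_k}\tau^x_u$.
Evaluating $\bra\Phi[H_{\rm I},\Gamma_k]\ket\Psi$ in two ways gives
\begin{equation}
h_ka_k=K_{k-1,k}\,a_{k-1}+K_{k-1,k+1}\,w(S_k;k-1,k,k+1)+K_{k-2,k}\,w(S_k;k-2)
+\tfrac12\omega c_k+\tfrac12\av{\tau^z_y\Gamma_k}.
\end{equation}
Terms involving sites outside the chain are absent. The last expectation is at most $1$.
It vanishes for $y<k$, when $\tau^z_y\Gamma_k$ is real and antisymmetric.

By Eq.~(\ref{H1}), $w(S_k;k-1,k,k+1)\le a_{k-1}$. By Eq.~(\ref{H2}),
$w(S_k;k-2)\le a_{k-1}+F_{k-1}a_{k-2}$. Hence
\begin{equation}
h_ka_k\le\kappa a_{k-1}+K_2F_{k-1}a_{k-2}+\tfrac12(\omega c_k+\bm1_{k\le y}),
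\qquad\text{and so}\qquad
a_k\le\tfrac12\sum_{j\le k}M_{kj}(\omega c_j+\bm1_{j\le y}).
\label{rec}
\end{equation}
Since $\prod\tau^x\Psi=\Psi$, reflecting the chain exchanges the roles of $a$ and $c$.
Therefore $c_j\le\frac12\sum_{k\ge j}M_{kj}(\omega a_k+1)$.

The largest amplitude $\mu$ thus obeys $\mu\le T(\omega\mu+1)/2$. If $\gamma<2/T$, then $\mu$
stays bounded as $\omega\uparrow\gamma$. But $a_n=\int_0^\infty e^{\omega t}G_{ny}(t)\,dt$
diverges in that limit. Hence $\gamma\ge2/T$.

At $\omega=0$ we have $\chi_{ny}=2a_n$, and Eq.~(\ref{H2}) with $S=\emptyset$ gives
$\chi_{n-1,y}\le2(a_n+F_na_{n-1})$. Equation~(\ref{rec}) completes the proof. \hfill$\square$

\section{S-5. The invariant for independent displacements}

Here $r_0=0.997$ and $r_1=1.003$. We prove Theorem 1, except for the upper bound on $\Delta$.

\subsection{A. Path sums for the regular chain}

Use the cell pairing. Then $h=r_0^{-5}>1.015$, $K_1=r_1^{-5}+(2+r_0)^{-5}<0.9893$,
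$K_2=(4-r_0)^{-5}<0.0041$ and $F<2.2$. Hence $\kappa+K_2F<1.007<h$. So $M_{kj}$ decays
exponentially in $k-j$, and $T\le C$.

\subsection{B. Path sums for the disordered chain}

Use the intercell pairing. The $x_i$ are independent and uniform on $[-0.35,0.35]$. With
$t_k=x_k-x_{k-1}$ we have $1/h_k=(r_1+t_k)^5$. In every sample,
\begin{equation}
K_{u,u+1}\le r_0^{-5}+2.303^{-5}<K_1:=1.0306,\qquad
K_{u,u+2}\le2.297^{-5}<K_2:=0.01564 .
\end{equation}
Thus $\kappa<1.062$ and $b<2.1$.

The weight of a path from $j$ to $k$ has the form $\prod_{i=j}^kg_i(t_i)$. The sum
$\sum_it_i$ telescopes and is at most $0.7$. So the weight is at most
$e^{3.5}\prod_i\tilde g_i(t_i)$, where $\tilde g_i(t)=g_i(t)e^{-5t/r_1}$. The mean of this
product is a matrix element of a product of integral operators with kernels
$\tilde g_i(x-x')$. Bounding each operator by its Hilbert--Schmidt norm, and doing the
same for $p$th powers, gives
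\begin{equation}
\Big\|\prod_i\tilde g_i(t_i)\Big\|_p\le\prod_i\|\tilde g_i(t_i)\|_{2p},
\label{HS}
\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm over the disorder. Let $\alpha$ and $\beta$ be the
$L^2$ norms for a visited and a skipped site, with the factors $\kappa$ left out.

We have $\alpha^2=r_1^{10}\,\mathbb Ef(t/r_1)$ with $f(s)=(1+s)^{10}e^{-10s}$. The variable
$t/r_1$ has a triangular law of half-width greater than $0.69$. Since $f$ is unimodal with
its peak at $0$, reducing the half-width to $0.69$ increases the mean. A second
antiderivative of $f$ is
\begin{equation}
f_2(s)=\frac{f(s)}{100}\sum_{j=0}^{10}\frac{(j+1)\,10!}{(10-j)!\,[10(1+s)]^j}.
\end{equation}
To five decimals, $f_2(-0.69)=0.63145$, $f_2(0)=0.14660$ and $f_2(0.69)=0.00810$. Hence
\begin{equation}
\mathbb Ef\le\frac{f_2(-0.69)-2f_2(0)+f_2(0.69)}{0.69^2}<0.7276,\qquad \alpha^2<0.75 .
\end{equation}
Also $\mathbb Ee^{-10t/r_1}\le(\sinh3.5/3.5)^2<22.35$, so
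$\beta\le K_2(22.35+b^2\alpha^2)^{1/2}<0.08$.

A step of length one contributes $\kappa\alpha$ to the right side of Eq.~(\ref{HS}) at
$p=1$, and a step of length two contributes $\beta\alpha$. Their sum is
\begin{equation}
\alpha(\kappa+\beta)<\sqrt{0.75}\times1.142<0.99 .
\end{equation}
The $\tilde g_i$ are bounded, so this sum stays below one for some $p>1$. A path from $j$
to $k$ has at least $(k-j)/2$ steps. Summing over paths gives
$\|M_{kj}\|_p\le Ce^{-c(k-j)}$.

Fix $\zeta\in(1/p,1)$ and apply Markov's inequality with a union bound. With probability
tending to one, all arcs of at most $3N/4$ dimers satisfy
\begin{equation}
T\le N^\zeta,\qquad M_{kj}\le e^{-cN}\ \text{ for }k-j\ge N/5 .
\label{event}
\end{equation}

\subsection{C. Periodic boundary conditions}

Let $\gamma_*=2N^{-\zeta}$. By Lemma 3, each of these arcs has gap at least $\gamma_*$. We
use the Simon--Lieb inequality~\cite{SL}: for $i\in\Lambda$ and $j\notin\Lambda$,
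\begin{equation}
G_{ij}(t)\le\sum_{u\in\Lambda,\,v\notin\Lambda}K_{uv}\int G^\Lambda_{iu}(t')\,G_{vj}(t-t')\,dt',
\label{SL}
\end{equation}
where the superscript refers to the chain restricted to $\Lambda$.

Suppose that the ring has $\gamma\le\gamma_*/4$. Let $i$ maximize $m_i$, and let $\Lambda$ be
the arc of radius $\lfloor N/4\rfloor$ around $i$. Letting $t\to\infty$ in Eq.~(\ref{SL}) gives
\begin{equation}
1\le\sum_{u\in\Lambda,\,v\notin\Lambda}\chi^\Lambda_{iu}(\gamma)\,K_{uv}.
\label{contra}
\end{equation}
Only the last two sites $u$ at each end of $\Lambda$ contribute.

For such a site, apply Eq.~(\ref{SL}) within $\Lambda$ to the half-arc that contains $u$ and
stops next to $i$. Lemma 3 and Eq.~(\ref{event}) give
$\chi^\Lambda_{iu}\le Ce^{-cN}/\gamma_*$. By the Cauchy--Schwarz inequality,
$\chi^\Lambda_{iu}(\gamma)^2\le\chi^\Lambda_{iu}\,\chi^\Lambda_{iu}(2\gamma)\le Ce^{-cN}/\gamma_*^2$.
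This contradicts Eq.~(\ref{contra}) for large $N$.

Hence $\gamma\ge N^{-\zeta}/2$. For the regular chain the same argument, with constant
$\gamma_*$, gives $\gamma\ge c$. Lemma 2 now yields the invariants and the lower bounds on
$\Delta$ in Theorem 1.

\section{S-6. The invariant for the full dipolar Hamiltonian}

Here $r_0=0.988$ and $r_1=1.012$. We show that $\gamma\ge c$ in the settings of Theorem 2(a)
and 2(b). Lemma 2 then gives the stated gaps and invariants.

\subsection{A. A stability criterion}

The following is a standard consequence of the Lebowitz inequality~\cite{Lebowitz}, which
is Eq.~(\ref{leb}) for Ising spins.

\textbf{Lemma 4.} \emph{Write the couplings of a connected Ising chain as $K=K'+K''$, with
$K',K''\ge0$. Let $\gamma',\chi'$ belong to the chain with couplings $K'$. If $\chi'K''$ has
spectral radius at most $\vartheta<1$, then $\gamma\ge\gamma'\sqrt{1-\vartheta}$.}

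\emph{Proof.} Let $\omega<\gamma'\sqrt{1-\vartheta}$. The spectral representation gives
$0\le\chi'(\omega)\le\chi'/(1-\omega^2/\gamma'^2)$ as quadratic forms. The spectral radius
of the nonnegative matrix $\chi'(\omega)K''$ is the maximum of $f^TK''f$ over
$f=\chi'(\omega)^{1/2}v$ with $|v|\le1$. It is therefore less than one.

Follow the couplings $K'+sK''$ for $0\le s\le1$. As long as the gap exceeds $\omega$, the
Lebowitz inequality gives $\partial_s\chi(\omega)\le\chi(\omega)K''\chi(\omega)$ entrywise.
So $\chi(\omega)$ is bounded by the convergent series
$\sum_n\chi'(\omega)[K''\chi'(\omega)]^n$. The gap cannot reach $\omega$, because
$\chi(\omega)$ would then diverge. \hfill$\square$

\subsection{B. The regular chain}

For the cell pairing, $h=1.0622$ and $K_{u,u+r}=(2r-r_0)^{-5}+(2r+r_0)^{-5}$. Let $K'$ be
the nearest-neighbor part, equal to $0.9463$. Then $\gamma'\to2(h-K')>0.231$ as
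$N\to\infty$~\cite{Pfeuty}. The row sums of $K''$ are below $0.01$.

For $O=\sum f_u\tau^z_u$, the excitation energies $\omega_n$ of the nearest-neighbor chain
obey the sum rule
$\sum_n\omega_n|O_{n0}|^2=2h\sum_uf_u^2\av{\tau^x_u}\le2h|f|^2$. Hence
$f^T\chi'f=2\sum_n|O_{n0}|^2/\omega_n\le4h|f|^2/\gamma'^2<80|f|^2$. Lemma 4 applies with
$\vartheta=0.8$.

\subsection{C. The disordered chain}

Use the intercell pairing. Now $x_i=\pm0.35$, so a dimer is \emph{short}, \emph{regular} or
\emph{long}, with $h^{-1/5}=0.312$, $1.012$ or $1.712$. Regular dimers occur only between
groups, and are therefore at least four apart. The remaining dimers alternate between
short and long.

The short dimers thus cut the chain into blocks of two kinds: a single long dimer, or a
long--regular pair. Across the adjacent short dimer, the regular end of a pair always
faces a single long dimer.

The couplings are
\begin{equation}
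K_{u,u+r}=(2r-r_1+x_{u+r-1}-x_u)^{-5}+(2r+r_1+x_{u+r}-x_{u-1})^{-5}.
\end{equation}
For $r=1$ they are below $1.078$, and inside a pair the value is $1.06364$. For $r=2$ they
are below $0.0163$ across a short dimer. Every other bond with $r=2$ ends on a short dimer
and is below $0.0049$. Finally, the sum over $r\ge3$ is below $0.001$ on each side.

Let $K'$ consist of the bonds inside the pairs, so that $\gamma'\ge c$. An isolated spin has
$\chi'=1/h$. For two spins with coupling $K$, diagonalizing the two $2\times2$ parity blocks
gives
\begin{equation}
\chi'_{11}=\frac{h_2^2+h_1h_2+K^2}{h_1h_2\sqrt{(h_1+h_2)^2+K^2}}.
\end{equation}
Since $\chi'$ is positive semidefinite, $\chi'_{uv}\le g_ug_v$ within a block. Here $g=3.84$
for a single long dimer, and $g=4.71$ and $3.58$ for the long and regular members of a pair.
On a short dimer whose neighbors carry $g$ and $g'$, assign the value $0.0033(g+g')<0.032$.
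We check that the resulting vector $\bm g$ satisfies $\chi'K''\bm g\le0.98\,\bm g$.

On a short dimer, $K''\bm g\le1.078(g+g')+2\times0.0059\times4.71<1.086(g+g')$. Multiplying by
$\chi'=0.312^5$ gives less than $0.00322(g+g')$, as required.

On a block it suffices to bound $\sum_{v\in\text{block}}g_v(K''\bm g)_v$. Consider an end
with value $g$ that faces the value $g'$ across a short dimer. Its bonds to and across that
dimer contribute at most
\begin{equation}
e(g,g')=g\,[1.078\times0.0033\,(g+g')+0.0163\,g'].
\end{equation}
We have $e(4.71,4.71)<0.52$, $e(3.58,3.84)<0.32$ and $e(3.84,4.71)<0.42$. The two ends of any
block therefore give less than $0.84$. All other bonds give at most
$8.29\,(0.0049\times0.032+0.002\times4.71)<0.08$. The total is below $0.92$, so Lemma 4
applies with $\vartheta=0.98$.

\section{S-7. String order and gaplessness}

\subsection{A. String order in a gapped stretch}

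Let $D$ be an interval of dimers whose own Ising chain has gap at least $\gamma_D$. We bound
the string in Eq.~(\ref{comp}) whatever the displacements outside $D$ are.
Equation~(\ref{gin}) applies to $H_{\rm I}$ with $(X,Y)=(\tau^z,\tau^x)$. It shows that
freezing the outside spins to $\tau^z=1$ lowers $\av{\prod_D\tau^x}$. Freezing produces the
fields $b_u=\sum_{v\notin D}K_{uv}$, and $\sum_ub_u\le C$ independently of $|D|$.

Let $f_+$ and $f_-$ be these fields restricted to positive and negative imaginary times. The
string expectation is then the ratio of partition functions
$\mathcal Z[f_+-f_-]/\mathcal Z[f_++f_-]$. For any field $g$ and any field $f\ge0$, a classical
Ising ferromagnet satisfies
\begin{equation}
\av{\sigma_i}_{g+f}-\av{\sigma_i}_{g-f}\le2\av{\sigma_i}_f\le2\sum_j\av{\sigma_i\sigma_j}_0f_j .
\end{equation}
The first inequality is Theorem 1.1 of Ref.~\cite{DSS}, and the second follows from the GHS
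inequality~\cite{GHS}. Use this to bound
$\partial_\lambda\ln(\mathcal Z[\lambda f_++f_-]/\mathcal Z[\lambda f_+-f_-])$, and integrate
from $\lambda=0$, where the ratio is one. The result is
\begin{equation}
\Big\langle\prod_{u\in D}\prod_{a\in u}Y_a\Big\rangle\ge
\exp\Big[-2\Big(\sum_ub_u\Big)^2\Big/\gamma_D^2\Big].
\label{string}
\end{equation}
Removing couplings does not lower the Ising gap, by Griffiths' inequality. Section S-6 therefore
gives the string order in Theorem 2(b).

\subsection{B. A selection rule}

Label the atoms $n=1,\dots,2N$, and take $\ell<m<2N-2\ell$. Let $\theta^{(m)}_n$ rise linearly
from $0$ at $n=m-\ell$ to $2\pi$ at $n=m+\ell$, and be constant on either side. Let
$\theta'_n=\theta^{(m)}_n$ for $n\le m$ and $\theta'_n=2\pi-\theta^{(m)}_n$ for $n>m$. Put
$O_m=\prod_{m<n\le m+2\ell}Y_n$. The operator $O_m$ reverses the angles on its support, and a
$2\pi$ rotation of one spin equals $-1$. Hence
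\begin{equation}
U[\theta']\,O_m=(-1)^m\,O_m\,U[\theta^{(m)}].
\label{sel}
\end{equation}

Consider the linear interpolations from $\theta'$ to $0$, and from $\theta^{(m)}$ to the profile
of $\mathcal P$. Along both, the right side of Eq.~(\ref{lsm}) is at most $C/\ell$. If
$\ell\Delta$ is large, $\av U$ stays near $\pm1$ and cannot change sign. Thus
$U[\theta']^\dagger\Psi=\Psi$ and $U[\theta^{(m)}]\Psi=\eta\Psi$, with
$\eta={\rm sgn}\av{\mathcal P}$, up to errors of norm $C(\ell\Delta)^{-1/2}$. The expectation
of Eq.~(\ref{sel}) then gives
\begin{equation}
|\av{O_m}|\le C(\ell\Delta)^{-1/2}\qquad\text{whenever }(-1)^m\eta=-1 .
\label{rule}
\end{equation}

\subsection{C. Rare stretches}

Let the displacements be independent and uniform, with $W\ge0.35$. Fix a small $\epsilon>0$, and
let $\ell=\lfloor c\ln N\rfloor$ with $c$ small. With probability tending to one, the middle half
of the chain contains two stretches of $\ell+1$ cells. In the first, $|x_i|<\epsilon$. In the
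second, $|x_i-0.35(-1)^i|<\epsilon$.

With the cell pairing, the first stretch has $\gamma_D\ge c$, by Section S-5\,A for $H^{(3)}$ and
by Section S-6\,B for $H$. Equation~(\ref{string}) gives $\av{O_m}\ge c$ for an even $m$. In
Theorem 1(b) we know that $\eta=-1$, so Eq.~(\ref{rule}) forces $\Delta\le C/\ell$.

For $H$, the second stretch has $\gamma_D\ge c$ with the intercell pairing, by Section S-6\,C. So
$\av{O_m}\ge c$ for an odd $m$ as well. For either value of $\eta$, one of the two strings is
subject to Eq.~(\ref{rule}), and again $\Delta\le C/\ell$. This completes the proofs of Theorems 1
and 2. \hfill$\square$

\end{widetext}

\end{document}
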